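\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Horseshoes at the $1:-1$ resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a real analytic Hamiltonian in $\mathbb{R}^4$ near a Lyapunov stable equilibrium in a non semisimple $1:-1$ resonance. We prove that if the Stokes constant of the resonance is not zero, then every real neighborhood of the equilibrium contains transverse homoclinic orbits, and hence horseshoes. Thus one explicit inequality, valid on an open and dense set, forces chaos at all small scales. The homoclinic orbits belong to a sequence of periodic orbits whose multipliers determine the Stokes constant. Their separatrices split by a doubly exponentially small amount, which we bound from above and from below.
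\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a real analytic function defined near the origin of $\mathbb{R}^4$, and let $X_H=J\nabla H$ be its Hamiltonian vector field for the symplectic form
\[
\Omega(x,y)=x^TJy,\qquad J=\begin{pmatrix}0&\mathrm{Id}\\-\mathrm{Id}&0\end{pmatrix}.
\]
We suppose that the origin is an equilibrium in a non semisimple $1:-1$ resonance, so that $DX_H(0)$ has double eigenvalues $\pm i$ with nontrivial Jordan blocks. The normal form of $H$ is integrable to all orders, and the sign of one of its coefficients, $\eta$, decides whether the equilibrium is stable. We consider the stable case $\eta>0$ and ask whether a \emph{given} Hamiltonian has chaotic motions arbitrarily close to the equilibrium.

The question comes from the Hamiltonian-Hopf bifurcation \cite{vdM}, which takes place at this resonance. On one side of the bifurcation the equilibrium is a saddle-focus with small homoclinic loops, and a transverse loop creates a horseshoe \cite{De}. The loops split by an exponentially small amount. Gaiv\~ao and Gelfreich \cite{GG} proposed an asymptotic formula for this splitting. It was studied rigorously in \cite{Ga10} and, with a view to the restricted three-body problem, by Baldom\'a, Mart\'in and Scarcella \cite{BMS}. The leading coefficient of the formula is a Stokes constant. Gaiv\~ao \cite{Ga} associated with it an analytic invariant $\mathcal{K}$ of the resonant Hamiltonian, which measures the splitting of two \emph{complex} invariant manifolds, and proved that $\mathcal{K}\neq0$ on an open and dense set. The horseshoes found in this way shrink to a point at the bifurcation. They say nothing about the resonance itself, where the equilibrium has no real separatrices, or about the side on which the equilibrium is elliptic.

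For elliptic points the question is classical. Zehnder \cite{Ze} proved that an elliptic fixed point of a generic analytic area-preserving map is accumulated by transverse homoclinic points; see also \cite{Gen}, and \cite{Kr} for the related generic divergence of the normal form. Results of this kind are proved by perturbing the system, and they provide no test that applies to a prescribed one. The difficulty is the size of the effect. Hyperbolic orbits close to an elliptic point have exponentially small exponents, and the splitting of their separatrices is exponentially small in the inverse of the exponent. For entire diffeomorphisms of the plane a theorem of Ushiki \cite{Us} prevents separatrices from coinciding, but it does not apply to flows or to germs.

We prove that $\mathcal{K}\neq0$ is such a test. Under this condition, for all large $l$ there is a real hyperbolic periodic orbit of period close to $T_l=(2l+1)\pi$, at distance $O(1/l)$ from the equilibrium, with transverse homoclinic orbits. Its multipliers determine $\mathcal{K}$, and its separatrices split by
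\[
\exp\bigl(-e^{(1+o(1))T_l/4}\bigr).
\]
As far as we know, this is the first explicit open condition that forces horseshoes to accumulate on a stable equilibrium of an analytic Hamiltonian flow. No second nondegeneracy condition is needed. One might expect that the splitting at each of these infinitely many periodic orbits depends on a new Stokes constant. We show instead that, as soon as $\mathcal{K}\neq0$, the return maps converge far in the complex domain to one universal map, the semistandard map, whose separatrices cannot coincide.

Several ideas in the proof are borrowed. The description of a resonance by the standard map is due, at a heuristic level, to Chirikov \cite{Ch}. The use of the semistandard map and of complex flow box coordinates goes back to Lazutkin \cite{La} and Gelfreich \cite{Ge}; see \cite{BGM} for recent work on generalized standard maps. Suris \cite{Su} proved that the separatrices of the semistandard map split. We use instead a parabolic version of Ushiki's argument. The passage from a crossing of odd order to a transverse one is an argument of Conley, see \cite{BW,CR}.

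Section \ref{s:prelim} recalls the normal form and the results of \cite{Ga} that we use. The main results are stated in Section \ref{s:main}. Section \ref{s:nf} describes the flow of the normal form in complex time and Section \ref{s:box} constructs flow box coordinates. The two theorems on which the main result rests are proved in Sections \ref{s:return} and \ref{s:split}.

\section{Preliminaries}\label{s:prelim}

Write $x=(q,p)\in\mathbb{R}^2\times\mathbb{R}^2$ and put
\[
I_1=q_2p_1-q_1p_2,\qquad I_2=\tfrac12(q_1^2+q_2^2),\qquad I_3=\tfrac12(p_1^2+p_2^2).
\]
As in \cite[Section 2]{Ga}, we normalize the quadratic part of $H$ to $-I_1+I_2$ and take $H(0)=0$. By a theorem of Sokol'ski\u{\i} \cite{So} there is a real formal symplectic map $\Phi$ such that
\[
H^\sharp=H\circ\Phi=-I_1+I_2+\eta I_3^2+\sum_{3j+2k\geq5}a_{j,k}I_1^jI_3^k .
\]
We assume throughout that $\eta>0$. The equilibrium is then Lyapunov stable \cite{LM}.

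Fix $n=400$. After a real analytic symplectic change of coordinates that agrees with $\Phi$ to high order, we have $\Phi=\mathrm{id}+O(|x|^{n-1})$ and
\begin{equation}\label{e:H}
H=N+O(|x|^n),\qquad N=-I_1+h,\qquad h=I_2+V(I_1,I_3),
\end{equation}
where $V=\eta I_3^2+\cdots$ is a real polynomial. The functions $I_1$ and $h$ commute, and the flow of $-I_1$ is the simultaneous rotation $\mathcal{R}_\varphi$ of $q$ and $p$. In the polar coordinates
\[
p=r(\cos\theta,\sin\theta),\qquad q=R(\cos\theta,\sin\theta)+\frac mr(-\sin\theta,\cos\theta)
\]
we have $I_1=m$, and the function $h$ and its flow are given by
\begin{equation}\label{e:polar}
h=\frac{R^2}{2}+\frac{m^2}{2r^2}+V\Bigl(m,\frac{r^2}2\Bigr),\qquad \dot r=-R,\qquad \dot\theta=-\frac m{r^2}-\partial_1V .
\end{equation}

Let $\mathcal{D}=\partial_\varphi+\partial_\tau$ and $\kappa^2=-2/\eta$. For each sign of $\kappa$, the equation $\mathcal{D}\hat Z=X_{H^\sharp}(\hat Z)$ has a unique formal solution for which $m=0$, and $r=\kappa\tau^{-1}+\cdots$ and $\theta-\varphi$ are odd series in $\tau^{-1}$ \cite[Proposition 4.1]{Ga}. The series $\hat\Gamma=\Phi\circ\hat Z$ is the \emph{formal separatrix}. We use the following results, which are Theorems 3.2, 3.5, 3.7 and Proposition 3.4 of \cite{Ga}.

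\begin{theorem}[Gaiv\~ao]\label{t:G}
Let $D^-=\{|\arg(\tau+r_0)|>\pi/8\}$ and $D^+=-D^-$, with $r_0$ large. There are holomorphic solutions $\Gamma^\pm(\varphi,\tau)$ of $\mathcal{D}\Gamma=X_H(\Gamma)$, defined for $|\im\varphi|<2$ and $\tau\in D^\pm$ and $2\pi$-periodic in $\varphi$, with the following properties.
\begin{enumerate}
\item $\Gamma^\pm$ has the asymptotic expansion $\hat\Gamma$ as $\tau\to\infty$ in $D^\pm$.
\item The variational equation along $\Gamma^\pm$ has a symplectic fundamental matrix of size $O(|\tau|^3)$.
\item Let $\Delta=\Gamma^+-\Gamma^-$. There is $\Theta_1\in\mathbb{C}$ such that, as $\im\tau\to-\infty$ in $D^+\cap D^-$,
\[
\Delta=O(|\tau|^3e^{\im\tau}),\qquad \Omega(\Delta,\partial_\varphi\Gamma^-)=\Theta_1e^{i(\varphi-\tau)}+O(e^{\frac32\im\tau}).
\]
\item The Stokes constant $\mathcal{K}=-|\Theta_1|^2$ is invariant under real analytic symplectic changes of coordinates.
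\end{enumerate}
\end{theorem}

Item (2) is stated in \cite{Ga} for $\Gamma^-$. It follows for $\Gamma^+$ by composing $H$ with the antisymplectic involution $(q_1,q_2,p_1,p_2)\mapsto(-q_1,q_2,p_1,-p_2)$, which preserves $I_1$, $I_2$ and $I_3$.

The letter $C$ denotes constants that may change from line to line. A holomorphic map is called \emph{real} if it commutes with complex conjugation.

\section{Main results}\label{s:main}

\subsection{Horseshoes}
Put
\[
T_l=(2l+1)\pi,\qquad \varpi=2\int_0^1\frac{dx}{\sqrt{1-x^4}} .
\]

\begin{theorem}[Horseshoes]\label{t:main}
Suppose that $\eta>0$ and $\mathcal{K}\neq0$. For all sufficiently large $l$ the real energy level $\{H=0\}$ contains a hyperbolic periodic orbit $\gamma_l$ and an elliptic periodic orbit $\gamma_l'$, both of period $T_l+o(1)$, such that the following holds.
\begin{enumerate}
\item The orbit $\gamma_l$ has homoclinic orbits that are transverse in the energy level. These orbits, $\gamma_l$ and $\gamma_l'$ lie within distance $O(1/l)$ of the origin.
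\item The traces of the linearized Poincar\'e maps of $\gamma_l$ and $\gamma_l'$ are
\[
2\pm\frac{\eta\,|\mathcal{K}|^{1/2}}{2\varpi^4}\,T_l^5\,e^{-T_l/2}\,(1+o(1)).
\]
\item The size $\delta_l$ of the splitting of the separatrices of $\gamma_l$ is positive, and
\[
\lim_{l\to\infty}\frac{\log\log(1/\delta_l)}{T_l}=\frac14 .
\]
\end{enumerate}
\end{theorem}

On a Poincar\'e section the separatrices of $\gamma_l$ follow the two loops of a pendulum. The number $\delta_l$ is the largest gap between the stable and unstable curves on the middle halves of these loops; see \eqref{e:delta}. Item (2) shows that $\mathcal{K}$, although defined by complex solutions, can be read off the real dynamics.

A transverse homoclinic orbit produces a horseshoe \cite{Mo73}, and horseshoes persist under small perturbations. This gives the following consequence, which covers both sides of a Hamiltonian-Hopf bifurcation.

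\begin{corollary}
Suppose that $\eta>0$ and $\mathcal{K}\neq0$. Every real neighborhood $\mathcal{U}$ of the origin contains infinitely many disjoint horseshoes, and so compact invariant sets of positive topological entropy. Let $H_\nu$ be a family that is continuous in the $C^2$ topology, with $H_0=H$. Given $k$, for all small $|\nu|$ and $|E|$ the set $\mathcal{U}\cap\{H_\nu=E\}$ contains $k$ disjoint horseshoes.
\end{corollary}

By \cite[Section 3.4]{Ga}, $\mathcal{K}$ depends analytically on parameters and does not vanish on an open and dense set. In particular, Theorem \ref{t:main} applies to the polynomial
\[
H_*=-I_1+I_2+\eta I_3^2+\nu q_2^5
\]
for all small real $\nu\neq0$. For any $H$ of the form \eqref{e:H} with the same $\eta$, it applies to $H+s(H_*-H)$ for all real $s$ outside a discrete set.

\begin{remark}
The condition $\eta>0$ cannot be replaced by $\eta\neq0$. The derivative of $q\cdot p$ along the flow is $-2I_2+4\eta I_3^2$ plus terms that are smaller near the origin, so for $\eta<0$ there is no recurrence apart from the equilibrium. We prove nothing when $\mathcal{K}=0$, which is the case for even Hamiltonians. We also do not obtain an asymptotic formula for $\delta_l$ itself.
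\end{remark}

\subsection{The return maps}
Let $\mu\in\mathbb{C}$ and let $\eps_l>0$ tend to zero. Consider holomorphic maps $F_l(u,c)=(u',c')$ defined for
\[
|u|<1,\qquad c\in\mathbb{C}/2\pi\mathbb{Z},\qquad \eps_le^{|\im c|}<1 .
\]
We call $F_l$ a \emph{semistandard sequence} if
\begin{itemize}
\item $F_l$ is real, preserves $du\wedge dc$, and preserves the integral of $u\,dc$ over real loops;
\item with $w=\eps_le^{ic}$, uniformly on the half $\im c\leq0$ of the domain,
\begin{equation}\label{e:semi}
u'=u-iwe^{i\mu u}+o(1),\qquad c'=c+u'+\mu(u-u')+o(1).
\end{equation}
\end{itemize}
On the real cylinder the errors allowed in \eqref{e:semi} are much larger than $\eps_l$. The information is carried by the complex ends of the domain, where $|w|$ is of order one.

\begin{theorem}[Return map]\label{t:return}
Suppose that $\eta>0$ and $\mathcal{K}\neq0$. For large $l$ there is an annular section of the flow in $\{H=0\}$ with return time $T_l+o(1)$ near $u=0$, whose Poincar\'e map extends, in suitable analytic coordinates $(u,c)$, to a semistandard sequence with
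\[
\mu=\frac{1+i}2,\qquad \eps_l=\frac{\eta\,|\mathcal{K}|^{1/2}}{4\varpi^4}\,T_l^5e^{-T_l/2}(1+o(1)).
\]
Between two returns the real orbits stay within distance $O(1/l)$ of the origin.
\end{theorem}

\begin{theorem}[Splitting]\label{t:split}
Let $F_l$ be a semistandard sequence. For large $l$, $F_l$ has a hyperbolic fixed point near $(0,0)$ and an elliptic one near $(0,\pi)$, with traces $2\pm2\eps_l(1+o(1))$. The hyperbolic point has transverse homoclinic orbits in the region $u=o(1)$. The splitting $\delta_l$ of its separatrices is positive and satisfies
\[
\log\log(1/\delta_l)=\bigl(\tfrac12+o(1)\bigr)\log(1/\eps_l).
\]
\end{theorem}

Theorem \ref{t:main} is the combination of these two statements, which are proved in Sections \ref{s:return} and \ref{s:split} respectively.

\section{The normal form in complex time}\label{s:nf}

We need two systems of coordinates adapted to the integrable Hamiltonian $N$. In both, $m$ and $E$ are the values of $I_1$ and $h$, and the other two coordinates are the times of the flows of $-I_1$ and $h$.

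\subsection{Coordinates near the complex separatrix}

\begin{lemma}\label{l:Y}
There are $b>0$ and a holomorphic map $\mathcal{Y}(m,E,\psi,\sigma)$, defined for $|\sigma|>1/b$, $|m|,|E|<b|\sigma|^{-4}$ and $|\im\psi|<2$, such that
\[
I_1\circ\mathcal{Y}=m,\quad h\circ\mathcal{Y}=E,\quad \partial_\psi\mathcal{Y}=-X_{I_1},\quad \partial_\sigma\mathcal{Y}=X_h,\quad |\mathcal{Y}|\leq C/|\sigma| .
\]
The function $Z(\psi,\sigma)=\mathcal{Y}(0,0,\psi,\sigma)$ has the following properties.
\begin{enumerate}
\item $|\mathcal{Y}-Z|\leq C(|m|+|E|)|\sigma|^3$, and $\Gamma^\pm-Z=O(|\sigma|^{-n/2})$ in $D^\pm$.
\item Let $|\im\psi|\leq1$, let $|\sigma|$ be large, and let $|x-Z(\psi,\sigma)|\leq\zeta$ with $\zeta|\sigma|^5$ small. Then $x=\mathcal{Y}(m,E,\psi',\sigma')$ with $|\psi'-\psi|+|\sigma'-\sigma|\leq C\zeta|\sigma|^5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_0$ be small, $|r|\leq b_0$ and $|m|,|E|\leq b_0|r|^4$. By \eqref{e:polar}, the equation $h=E$ has a solution $R=\kappa^{-1}r^2(1+O(b_0))$, which is holomorphic and even in $r$. Put
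\[
\sigma=-\frac12\int_{-r}^r\frac{dr}R,\qquad
\psi=\theta-\frac12\int_{-r}^r\Bigl(\frac m{r^2}+\partial_1V\Bigr)\frac{dr}R,
\]
where the integrals are taken over a half circle. The integrands are even, so the integrals are single valued and odd in $r$. Moreover $\sigma=\kappa r^{-1}(1+O(b_0))$ and $\theta-\psi=O(r)$. By \eqref{e:polar} we have $\dot\sigma=1$ and $\dot\psi=0$ along the flow of $h$. Inverting $r\mapsto\sigma$ defines $\mathcal{Y}$.

The first bound in (1) is a Cauchy estimate in $(m,E)$. For $m=E=0$ the functions $r$ and $\theta-\psi$ are odd in $\sigma$, so $Z$ is the formal separatrix of $N$. The same formulas applied to $H^\sharp$ give $\hat Z$. Since $H^\sharp-N$ and $\Phi-\mathrm{id}$ have degree at least $n-1$, we get $\hat\Gamma-Z=O(\sigma^{-n/2})$, and the second bound follows from Theorem \ref{t:G}(1).

In (2), the quantities $m$, $E$, $r$ and $R$ differ at $x$ and at $Z$ by $O(\zeta)$, and $\theta$ differs by $O(\zeta|\sigma|)$. The first derivatives of $\sigma$ and $\psi-\theta$ with respect to $(r,m,E)$ are $O(|\sigma|^5)$, which gives the claim.
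\end{proof}

\subsection{Coordinates near the real tori}
Let $t>0$ be small and suppose that $|m/t^4-1|<\frac12$ and $|E/t^4-1|<\frac12$. Let $x_0(m,E)=(\varrho,0,0,-m/\varrho)$, where $\varrho$ is the solution of $h(x_0)=E$ close to $\sqrt{2E}$. Then $I_1(x_0)=m$. Denoting by $\Phi_h^\tau$ the flow of $h$, put
\[
\mathcal{X}(m,E,\varphi,\tau)=\mathcal{R}_\varphi\Phi_h^\tau\bigl(x_0(m,E)\bigr).
\]
This map is real. The points $x_0$ lie in a Lagrangian plane, and so
\begin{equation}\label{e:X}
\mathcal{X}^*\Omega=dm\wedge d\varphi+d\tau\wedge dE,\qquad N\circ\mathcal{X}=E-m .
\end{equation}
From now on $\mu=(1+i)/2$ and $P_0(E)=\varpi(\eta E)^{-1/4}$. Let $\mathcal{Q}$ be the union of the rectangles $[-\frac13,\frac13]+i[-2,2]$ and $[0,\frac43]+i[-\frac13,\frac12]$, from which a small fixed disc around $\mu$ is removed. This set is compact and simply connected.

\begin{lemma}\label{l:X}
The map $\mathcal{X}$ is holomorphic and $O(t)$ for $|\im\varphi|<2$ and $\tau\in P_0(E)\mathcal{Q}$. For one choice of the sign of $\kappa$ there are holomorphic functions of $(m,E)$,
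\[
P=P_0+O(t),\qquad \rho=\pi+O(t),\qquad \tau_*=\mu P_0+O(t),\qquad \varphi_*=O(t),
\]
with $P$ and $\rho$ real, such that
\begin{align}
\mathcal{X}(m,E,\varphi,\tau+P)&=\mathcal{X}(m,E,\varphi+\rho,\tau),\label{e:period}\\
\mathcal{X}(m,E,\varphi,\tau)&=\mathcal{Y}(m,E,\varphi+\varphi_*,\tau-\tau_*).\label{e:match}
\end{align}
The first identity holds near the imaginary axis, and the second near the boundary of the removed disc.
\end{lemma}

\begin{proof}
Scale $q,p,m,E,\tau$ by $t^2,t,t^3,t^4,t^{-1}$ respectively. Then $h$ becomes $I_2+\eta I_3^2+O(t)$, and the scaled value of $m$ is $O(t)$. In the limit $t=0$ the orbit of $x_0$ lies in the plane $q_2=p_2=0$, and
\[
p_1=-(4E/\eta)^{1/4}\operatorname{sl}\bigl((\eta E)^{1/4}\tau\bigr),\qquad q_1=-\dot p_1,
\]
where $\operatorname{sl}$ is the lemniscatic sine. This solution changes sign when $\tau$ increases by $P_0$. Its poles are simple and form the set $P_0(\mu+\mathbb{Z}[i])$. It is odd about $\mu P_0$, and its residue there is a square root of $-2/\eta$, which we take as $\kappa$. Analytic dependence on parameters gives the first assertion.

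The orbit returns transversally to $\{q\cdot p=0\}$ at a time $P$ close to $P_0$. The point of return has the same $m$ and $E$ as $x_0$, so it is $\mathcal{R}_\rho x_0$ with $\rho=\pi+O(t)$. This is \eqref{e:period}. If the removed disc is small, then near its boundary the orbit lies in the range of $\mathcal{Y}$. Both $\mathcal{X}$ and $\mathcal{Y}$ are orbits of the same two flows, which gives \eqref{e:match} with $\varphi_*=O(t)$.

It remains to show that the scaled $P$ and $\tau_*$ differ from their limits by $O(t^2)$. Both are determined by the function $v=I_3$ along the orbit. Since $\dot v=-q\cdot p$, we have
\[
\dot v^2=\mathcal{P}(v):=4v\bigl(E-V(m,v)\bigr)-m^2,\qquad \ddot v=\tfrac12\mathcal{P}'(v).
\]
In the scaled variables $V=\eta v^2+t\,a_{1,1}mv+O(t^2)$ and $m=O(t)$. Hence $\mathcal{P}=4v(E-\eta v^2)+O(t^2)$, while $v(0)=O(t^2)$ and $\dot v(0)=0$. Therefore $v$, and the function $\sigma(r)$ of Lemma \ref{l:Y} near the boundary of the disc, differ from their limits by $O(t^2)$. So do $P$, which is a simple zero of $\dot v$, and $\tau_*=\tau-\sigma(r(\tau))$.
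\end{proof}

We use \eqref{e:match} to extend $\mathcal{X}$ into the removed disc, as far as $|\tau-\tau_*|>1/b$. In that part of its domain $|\mathcal{X}|\leq C/|\tau-\tau_*|$.

\subsection{Resonant tori}
On the level $N=0$ we have $m=E$. Put
\[
\alpha(I)=(P+\rho)(I,I),\qquad \beta(I)=(\tau_*+\varphi_*)(I,I).
\]
For real $I\to0^+$ the function $\alpha$ is real and tends to $+\infty$. So for large $l$ there is $I_l>0$ with $\alpha(I_l)=2\pi(l+1)$. In Sections \ref{s:box} and \ref{s:return} we write
\[
t=I_l^{1/4},\qquad T=T_l,\qquad u=\alpha'(I_l)(I-I_l).
\]
Lemma \ref{l:X} and Cauchy estimates give $P_0(I_l)=T+O(t)$, so that $t$ is of order $1/l$, and
\begin{equation}\label{e:twist}
\alpha'(I_l)=-\frac{\eta\,T^5}{4\varpi^4}(1+o(1)).
\end{equation}
They also give, for $I-I_l=O(t^5)$, that is, for bounded $u$,
\begin{equation}\label{e:ab}
\alpha(I)=2\pi(l+1)+u+O(t),\qquad \beta(I)=\mu(T+u)+O(t).
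\end{equation}

\section{Flow box coordinates}\label{s:box}

A real Poincar\'e section can be complexified only to a width of order $\log(1/t)$ in $\varphi$. We need a width close to $T/2$. We obtain it by constructing first integrals of $X_H$ that are close to $m$ and $\varphi-\tau$ for large imaginary $\tau$.

Let $\Diamond$ be the open rhombus with vertices $\pm T/4$ and $\pm iT$, and let $M$ be a large constant. The \emph{flow box} is the part of $\{H\circ\mathcal{X}=0\}$ where $|m-I_l|,|E-I_l|<Mt^5$, $|\im\varphi|<1$ and $\tau\in\Diamond$.

\begin{lemma}\label{l:box}
In the flow box there are real holomorphic first integrals
\[
I=m+O(t^{n/2}),\qquad c=\varphi-\tau+O(t^{n/2}),
\]
such that $I$ and $c-\varphi$ are $2\pi$-periodic in $\varphi$ and $\Omega=dI\wedge dc$.
\end{lemma}

\begin{proof}
Write $H\circ\mathcal{X}=E-m+f$. Then $f=O(t^n)$ for $\tau\in\Diamond$, $|\im\varphi|<2$ and $|m-I_l|,|E-I_l|<4Mt^5$. For $|I-I_l|<2Mt^5$ we solve the Hamilton-Jacobi equation
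\begin{equation}\label{e:HJ}
\mathcal{D}S=-f(I-\partial_\varphi S,\ I+\partial_\tau S,\ \varphi,\tau).
\end{equation}
Consider the Banach algebra of functions $g=\sum_kg_k(I,\tau)e^{ik\varphi}$, holomorphic in $(I,\tau)$, with norm $\|g\|=\sum_ke^{3|k|/2}\sup|g_k|$. A right inverse $S=\mathcal{D}^{-1}g$ is defined by
\[
S_k(\tau)=\int_{iT\operatorname{sgn}k}^{\tau}e^{ik(s-\tau)}g_k(s)\,ds,
\]
where we integrate along a segment. For $k\neq0$ the slope of the segment is at least $4$ in absolute value, and $|e^{ik(s-\tau)}|=e^{-|k||\im(s-\tau)|}$. Hence $|kS_k|\leq C\sup|g_k|$. Since $S_k'=g_k-ikS_k$, we get
\[
\|\partial_\varphi S\|+\|\partial_\tau S\|\leq C\|g\|,\qquad \|S\|\leq CT\|g\| .
\]
Thus \eqref{e:HJ} is a fixed point equation for $g=\mathcal{D}S$. On the ball $\|g\|\leq t^6$ its right-hand side has norm $O(t^n)$ and Lipschitz constant $O(t^{n-5})$. The contraction principle gives a real solution $S=O(t^{n-1})$.

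Put $W=I(\tau-\varphi)+S$. The equations $m=-\partial_\varphi W$ and $E=\partial_\tau W$ parametrize the flow box by $(I,\varphi,\tau)$. Let $c=-\partial_IW$. By \eqref{e:X}, $\Omega=dI\wedge dc$ on the energy level. The kernel of this form is spanned by $X_H$, so $I$ and $c$ are first integrals. The bounds follow from Cauchy estimates in $I$.
\end{proof}

\section{Proof of Theorem \ref{t:return}}\label{s:return}

Put
\[
\eps_l=|\alpha'(I_l)\,\Theta_1|\,e^{-T/2},\qquad L=t^{-1/20}.
\]
By \eqref{e:twist} and Theorem \ref{t:G}(4), $\eps_l$ has the stated asymptotics.

Take $(u,c)$ with $|u|<1$ and $-1<-\im c<\log(1/\eps_l)$. The points of the flow box with these values of the first integrals and with $|\re\tau|<1$ and $|\im(c+\tau)|<\frac12$ form a connected piece of a complex orbit. We start at one of them and follow the flow for the real time $T$. We shall see that the orbit returns to the flow box. The values $(u',c')$ on return do not depend on the starting point chosen, and they define $F_l$.

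The orbit passes below the pole $\tau_*$ at a distance $d=\im(\tau_*-\tau)$. Since $\log(1/\eps_l)=T/2-5\log(1/t)+O(1)$, we have
\begin{equation}\label{e:d}
d\geq5\log(1/t)-C .
\end{equation}
We first follow the orbit away from the pole, then near it, and finally assemble the pieces.

\bigskip

\textbf{Step 1.} Let $s$ denote time. We claim:

\begin{quotation}
\textit{While $|\tau-\tau_*|\geq L/2$ and $|m-I_l|,|E-I_l|<Mt^5$, the quantities $m$, $E$, $\varphi-s$ and $\tau-s$ change by $O(t^{14})$.}
\end{quotation}

Indeed, on a neighborhood of this region, of size $t^5$ in $m$ and $E$ and of constant size in $\varphi$ and $\tau$, we have $|\mathcal{X}|\leq C/L$. There $H\circ\mathcal{X}=E-m+O(L^{-n})$, and $L^{-n}=t^{20}$. By \eqref{e:X} and Cauchy estimates, the vector field differs from $\partial_\varphi+\partial_\tau$ by $O(t^{15})$. The time is $O(1/t)$, and the claim follows.

\bigskip

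\textbf{Step 2.} Suppose that $d\leq L$. By Step 1 the orbit reaches a point $x_{\rm in}=\mathcal{Y}(m,E,\psi,\sigma)$ with $\re\sigma=-L$ and $\im\sigma=-d+o(1)$. We claim:

\begin{quotation}
\textit{After a further time $2L$ the orbit is at a point
\[
x_{\rm out}=\mathcal{Y}\bigl(m',E',\psi+2L+o(1),\sigma+2L+o(1)\bigr),
\]
where $m'=m-\Theta_1e^{i(\psi-\sigma)}+O(t^6)$ and $E'=m'+O(t^{20})$.}
\end{quotation}

Let $x(s)$ be the orbit with $x(0)=x_{\rm in}$. Put $\xi^\pm(s)=x(s)-\Gamma^\pm(\psi+s,\sigma+s)$. We use $\xi^-$ for $0\leq s\leq L$ and $\xi^+$ for $L\leq s\leq2L$. By Lemma \ref{l:Y}(1), $\xi^-(0)=O(t^4L^3)$. The functions $\xi^\pm$ satisfy the variational equations along $\Gamma^\pm$ up to a term $O(|\xi^\pm|^2)$. By Theorem \ref{t:G}(2), the fundamental matrices and their inverses are $O(L^3)$. So, on any initial part of either interval, variation of constants gives
\[
\sup|\xi|\leq CL^6|\xi_{\rm initial}|+CL^7\sup|\xi|^2 .
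\]
It follows that $\xi^-=O(t^4L^9)$. At $s=L$, Theorem \ref{t:G}(3) and \eqref{e:d} show that $\Delta$ and $\partial_\varphi\Delta$ are $O(t^5L^3)$. Hence $\xi^+(L)=\xi^-(L)-\Delta=O(t^4L^9)$, and $\xi^+=O(t^4L^{15})$ on the second interval. Lemma \ref{l:Y}(2), with $\zeta=Ct^4L^{15}$, now gives the stated form of $x_{\rm out}$.

To compute $m'-m$, consider
\[
\iota^\pm(s)=\Omega\bigl(\xi^\pm(s),\partial_\varphi\Gamma^\pm(\psi+s,\sigma+s)\bigr).
\]
The vector $\partial_\varphi\Gamma^\pm$ solves the variational equation, which preserves $\Omega$. So $\dot\iota^\pm=O(|\xi^\pm|^2)$, and $\iota^\pm$ changes by $O(t^8L^{31})=O(t^6)$ on its interval. At the points $Z(\psi,\sigma)$ we have $I_1=0$ and $dI_1=\Omega(\,\cdot\,,\partial_\psi Z)$. At the two ends of the passage, $\Gamma^\pm-Z$ and its derivative in $\psi$ are $O(L^{-n/2})=O(t^{10})$. Since $I_1$ is quadratic,
\[
m=\iota^-(0)+O(t^6),\qquad m'=\iota^+(2L)+O(t^6).
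\]
Finally, at $s=L$, Theorem \ref{t:G}(3) and \eqref{e:d} give
\[
\iota^+-\iota^-=\Omega(\xi^+,\partial_\varphi\Delta)-\Omega(\Delta,\partial_\varphi\Gamma^-)=-\Theta_1e^{i(\psi-\sigma)}+O(t^6).
\]
This proves the formula for $m'$. The formula for $E'$ follows from $H=0$ and \eqref{e:H}.

\bigskip

\textbf{Step 3.} By \eqref{e:d} we have $m'-m=O(t^5)$, with a constant independent of $M$. Hence, for large $M$, Step 1 applies again after $x_{\rm out}$. By \eqref{e:period}, at time $T$ the orbit is back in the flow box, and there $I'=m'+O(t^{14})$.

We now follow the phase. By Lemma \ref{l:box}, Step 1 and \eqref{e:match}, we have $\psi-\sigma=c+\beta(I)+o(1)$ at $x_{\rm in}$. By Step 2 this difference is preserved up to $o(1)$ during the passage. Going back to the coordinates $\mathcal{X}$ subtracts $\beta(I')$, and the identification \eqref{e:period} adds $\alpha(I')$. Thus
\[
I'=I-\Theta_1e^{i(c+\beta(I))}+o(t^5),\qquad c'=c+\beta(I)-\beta(I')+\alpha(I')+o(1).
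\]
If $d>L$, the same formulas follow from Step 1 alone, because the exponential is then $O(e^{-L})$. Put
\[
w=-i\alpha'(I_l)\,\Theta_1\,e^{i\mu T}e^{ic}.
\]
After a real translation of $c$ we have $w=\eps_le^{ic}$. By \eqref{e:ab}, the two formulas become \eqref{e:semi}.

The map $F_l$ is holomorphic and real, and we extend it to the half $\im c>0$ by conjugation. For real $(u,c)$ it is the Poincar\'e map of the section $\tau=0$. The return time is $P+o(1)=T+u+o(1)$, and the orbits have size $O(t)$. By Lemma \ref{l:box}, $F_l$ preserves $du\wedge dc$. A loop on the section and its image bound a tube of orbits, on which $\Omega$ vanishes, and so they have the same action. The action form differs from a constant multiple of $u\,dc$ by a closed form on the section. Hence $F_l$ preserves the integral of $u\,dc$.
\qed

\section{Proof of Theorem \ref{t:split}}\label{s:split}

We continue the separatrices of $F_l$ to the complex end of its domain and show that they differ there. The contradiction that we aim at comes from the following fact.

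\begin{lemma}\label{l:curve}
Let $G$ be a holomorphic automorphism of $\mathbb{C}^2$ with $G(0)=0$ and $DG(0)=\mathrm{Id}$. If a germ of a smooth analytic curve at $0$ is invariant under $G$, then $G$ is the identity on it.
\end{lemma}

\begin{proof}
The germs of smooth analytic curves at the points of $\mathbb{C}^2$ form a Riemann surface, which is Hausdorff by the identity theorem, and $G$ acts on it by an automorphism. The connected component $\mathcal{C}$ of the given germ is invariant. It is not compact, since it has a nonconstant holomorphic map to $\mathbb{C}^2$. Its universal cover is therefore the disc or the plane. The action of $G$ lifts to an automorphism of the cover that has a fixed point with multiplier $1$. Such an automorphism is the identity.
\end{proof}

We write $\eps=\eps_l$, and $o(1)$ refers to $l\to\infty$. We shall use the convergence of Euler's method in the following form: if $F_l=\mathrm{id}+\lambda_l(X+o(1))$ locally uniformly and $\lambda_l\to0$, then $F_l^{[s/\lambda_l]}$ converges to the time $s$ map of $X$ near any compact orbit segment.

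\bigskip

\textbf{Step 1.} We first bring \eqref{e:semi} down from the ends of the domain.

\begin{quotation}
\textit{After a real translation of $u$ by $o(1)$, for $\lambda^2=\eps e^{|\im c|}$ small and $u=O(\lambda)$,}
\end{quotation}
\begin{equation}\label{e:near}
u'-u=2\eps\sin c+\lambda^2\bigl(O(\lambda)+o(1)\bigr),\qquad c'-c=u+\lambda\bigl(O(\lambda)+o(1)\bigr).
\end{equation}

Write $u'=u+A$ and $c'=c+u+B$, and let $A_k(u)$ and $B_k(u)$ be the Fourier coefficients in $c$. By \eqref{e:semi} and reality, $A$ and $B$ are uniformly bounded, so $A_k,B_k=O(\eps^{|k|})$. Integrating \eqref{e:semi} over $|w|=\frac12$ gives $A_1=\eps(-ie^{i\mu u}+o(1))$ and $B_0=o(1)$. By reality, $A_{-1}(u)=\overline{A_1(\bar u)}$. The invariance of $\oint u\,dc$ reads
\[
A_0=-\frac1{2\pi}\int_0^{2\pi}A\,\partial_cB\,dc .
\]
This identity extends to complex $u$. Its right-hand side involves only the coefficients with $k\neq0$, so $A_0=O(\eps^2)$. Translate $u$ so that $u+B_0(u)$ vanishes at $u=0$. Summing the Fourier series gives \eqref{e:near}.

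\bigskip

\textbf{Step 2.} Put $u=\sqrt\eps\,y$. By \eqref{e:near}, $F_l=\mathrm{id}+\sqrt\eps\,(X+o(1))$ locally uniformly in $\mathbb{C}^2$, where $X$ is the pendulum $\dot y=2\sin c$, $\dot c=y$. The implicit function theorem gives fixed points near $(0,0)$ and $(0,\pi)$. Since $\det DF_l=1$, we have
\[
\operatorname{tr}DF_l-2=-\det(DF_l-\mathrm{Id})=\pm2\eps(1+o(1))
\]
at these points.

Both loops of the pendulum lie on the curve $y=2\sqrt2\sin(c/2)$, $c\in\mathbb{C}/4\pi\mathbb{Z}$, on which the flow multiplies $\tan(c/4)$ by $e^{\sqrt2s}$. Therefore the strip $|\re c|<2\pi$ tends to $c=0$ in backward time, and the strip $|\re c-2\pi|<2\pi$ tends to $c=2\pi$ in forward time. The invariant manifolds of the saddle of $F_l$ are those of $F_l^{[1/\sqrt\eps]}$, which converges to the time one map of $X$. So over any compact subsets of these two strips they contain graphs $u=g_l^-(c)$ and $u=g_l^+(c)$ respectively, with
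\[
g_l^\pm=2\sqrt{2\eps}\,\bigl(\sin(c/2)+o(1)\bigr).
\]
The graph of $g_l^-$ is unstable and that of $g_l^+$ is stable. We define
\begin{equation}\label{e:delta}
\delta_l=\max\bigl\{|g_l^-(c)-g_l^+(c)|\ :\ c\in\mathbb{R},\ \pi/2\leq|c|\leq3\pi/2\bigr\}.
\end{equation}

\bigskip

\textbf{Step 3.} In the half $\im c\leq0$ we use the variables
\[
U=iu,\qquad z=\sqrt\eps\,e^{ic/2}.
\]
The pendulum curve is $U=\sqrt2(z-\eps/z)$. Write the two graphs as $U=G_l^\pm(z)$. Fix $0<\vartheta<\pi/4$ and let $S^\mp$ be the sectors $|\arg(\pm z)|\leq\pi-\vartheta$. We claim:

\begin{quotation}
\textit{There is $\lambda_0>0$ such that, for large $l$, $G_l^\pm$ extends holomorphically to $S^\pm\cap\{2\sqrt\eps\leq|z|\leq\lambda_0\}$ and satisfies $|G_l^\pm-\sqrt2z|\leq|z|$ there.}
\end{quotation}

We treat $G_l^-$. The proof for $G_l^+$ is the same with $F_l^{-1}$. Let $\lambda_l$ be the supremum of the radii $\lambda\leq1/10$ for which the assertion holds with $\lambda$ in place of $\lambda_0$. By Step 2, $\lambda_l/\sqrt{\eps}\to\infty$. By \eqref{e:near}, $F_l$ moves a point of the graph by $O(|z|^2)$ in $z$. So the equation expressing the invariance of the graph continues analytically to $|\arg z|\leq\pi/2$, $|z|\leq\lambda_l/2$, as long as $|z|$ is smaller than a fixed constant.

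Suppose that $\lambda_l\to0$ along a subsequence, and scale $U=\lambda_l\hat U$, $z=\lambda_l\hat z$. By \eqref{e:near}, $F_l=\mathrm{id}+\lambda_l(Y+o(1))$ locally uniformly for $\hat z\neq0$, where $Y$ is the vector field
\[
\frac{d\hat U}{ds}=\hat z^2,\qquad \frac{d\hat z}{ds}=\tfrac12\hat z\,\hat U .
\]
The scaled graphs form a normal family over the interior of $S^-\cap\{|\hat z|<1\}$. Any limit is tangent to $Y$, so the first integral $\hat U^2-2\hat z^2$ is constant on it. The bound $|\hat U-\sqrt2\hat z|\leq|\hat z|$ forces the constant to be zero, by letting $\hat z\to0$, and it also fixes the sign. Hence the scaled graphs converge to the line $\hat U=\sqrt2\hat z$.

On this line the backward flow of $Y$ translates $1/\hat z$ to the right at constant speed. It preserves $S^-$ and moves its boundary into its interior. Therefore the compact set $K=S^-\cap\{\frac14\leq|\hat z|\leq2\}$ is the image, under the flow at some time $s>0$, of a compact subset $K_0$ of the interior of $S^-\cap\{|\hat z|<\frac12\}$. Apply $F_l^{[s/\lambda_l]}$ to the graph of $G_l^-$ over a neighborhood of $K_0$. For large $l$ the result contains a graph over a neighborhood of $K$, and this graph converges to the line. By invariance it agrees with $G_l^-$ near the positive real axis for $|\hat z|<\frac12$, and hence on the whole overlap. So $G_l^-$ extends, with the required bound, to the radius $2\lambda_l$. This contradicts the definition of $\lambda_l$ and proves the claim.

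\bigskip

\textbf{Step 4.} We prove the lower bound for $\delta_l$. From any subsequence we can extract a further one along which $G_l^\pm$ converge to functions $G^\pm$ on the interior of $S^\pm\cap\{|z|<\lambda_0\}$. Put $\tilde z=ze^{\mu U/2}$. By \eqref{e:semi}, $F_l$ converges to the map
\[
G:\qquad U'=U+\tilde z^2,\qquad \tilde z'=\tilde z\,e^{U'/2},
\]
which is the semistandard map written in terms of a square root of its usual variable. It is an automorphism of $\mathbb{C}^2$ tangent to the identity at the origin, and it has no fixed point with $z\neq0$.

The intersection $S^+\cap S^-$ has two components away from the origin. Suppose that $G^+=G^-$ on both. Then these functions define a holomorphic function on a punctured disc, which is $O(z)$ and so extends to the origin. Its graph is a smooth curve invariant under $G$. This is impossible by Lemma \ref{l:curve}. Hence $G^+(z_*)\neq G^-(z_*)$ at an interior point $z_*$ of one of the components.

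In the variable $c$ that component corresponds to one of the rectangles
\[
|\re c\mp\pi|<\pi-2\vartheta,\qquad 0<-\im c<\log(\lambda_0^2/\eps).
\]
On this rectangle $|g_l^--g_l^+|\leq1$. On the segment $|c\mp\pi|\leq\pi/2$ of its real side, $|g_l^--g_l^+|\leq\delta_l$. The point corresponding to $z_*$ is at a fixed distance from each of the other three sides, and there $|g_l^--g_l^+|\geq C^{-1}$. Seen from this point, the harmonic measure of the segment is at least $C^{-1}\eps^{\pi/(2\pi-4\vartheta)}$, as follows by separation of variables. The two constants theorem gives $\delta_l>0$ and
\[
\log(1/\delta_l)\leq C\eps^{-\pi/(2\pi-4\vartheta)} .
\]
The initial subsequence and $\vartheta$ were arbitrary. So $\delta_l>0$ for all large $l$, and
\[
\log\log(1/\delta_l)\leq\bigl(\tfrac12+o(1)\bigr)\log(1/\eps).
\]

\bigskip

\textbf{Step 5.} The opposite inequality is standard. In the variables $(y,c)$, $F_l$ is a real exact symplectic map that is $O(\sqrt\eps)$-close to the identity on a fixed complex neighborhood of a compact annulus. By Neishtadt's theorem \cite{Ne,BG}, such a map differs by $O(e^{-a/\sqrt\eps})$, for some $a>0$, from the time $\sqrt\eps$ map of a bounded analytic Hamiltonian $\mathcal{H}_l$ on the annulus. Up to constants, $\mathcal{H}_l$ converges to the Hamiltonian of $X$. A point on the arcs in \eqref{e:delta} comes within $e^{-a/\sqrt\eps}$ of the saddle after $O(1/\eps)$ forward or backward iterations. So on these arcs $\mathcal{H}_l$ differs from its value at the saddle by $O(\eps^{-1}e^{-a/\sqrt\eps})$. Since $\partial_y\mathcal{H}_l$ is bounded away from zero near the arcs, $\delta_l$ obeys the same bound. This completes the proof of the formula for $\delta_l$.

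\bigskip

\textbf{Step 6.} It remains to find a transverse homoclinic point. On one of the two intervals in \eqref{e:delta} the analytic function $g_l^--g_l^+$ is not identically zero. It must change sign there. Otherwise, join the unstable and stable arcs by a vertical segment at the midpoint of the interval, obtaining a loop around the cylinder. This loop and its image enclose a region between the two graphs whose signed area is not zero, contrary to the invariance of $\oint u\,dc$. Hence the separatrices cross with a contact of some odd order $k$.

If $k=1$ we are done. In general we use Moser's analytic normal form at the saddle \cite{Mo56},
\[
F_l(x_1,x_2)=\bigl(\Lambda(j)\,x_1,\ x_2/\Lambda(j)\bigr),\qquad j=x_1x_2,\qquad \Lambda(0)>1 .
\]
The homoclinic orbit contains points $(0,b_2)$ and $(b_1,0)$, and we may assume that $b_1,b_2>0$. An arc of the unstable curve crosses the second axis at the first point, and an arc of the stable curve crosses the first axis at the second point, both with contact of order $k$. As $k$ is odd, both arcs enter the region $j>0$. There they are given by $x_2=\phi_2(j^{1/k})$ and $x_1=\phi_1(j^{1/k})$ respectively, with $\phi_i$ analytic and $\phi_i(0)=b_i$. The $\nu$th image of the first arc meets the second at the solutions of
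\[
\log j+\nu\log\Lambda(j)=\log\bigl(\phi_1\phi_2\bigr)(j^{1/k}).
\]
For large $\nu$ there is a solution $j$ of order $\Lambda(0)^{-\nu}$. It is simple, because the derivative $1/j$ of the first term dominates the derivatives $O(\nu)$ and $O(j^{1/k-1})$ of the other two. The corresponding homoclinic orbit is transverse, and it stays near the separatrix loops, where $u=o(1)$.
\qed

\end{document}
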